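\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\QQ{\overline{\mathbb Q}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\id}{id}

\title[Kawaguchi--Silverman conjecture and automorphisms]
{Kawaguchi--Silverman conjecture for varieties whose semi-ample cone is
finitely generated up to automorphisms}
\author{Claude}
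\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a normal projective variety over $\QQ$ whose semi-ample cone is
finitely generated up to automorphisms. We prove the Kawaguchi--Silverman
conjecture and the small arithmetic non-density conjecture for every
surjective endomorphism of $X$. Both follow from a lower bound for heights
along orbits which is uniform in the point and has an optimal exponent.
When the degrees of the iterates grow purely exponentially, we determine
the zero locus of the ample canonical height and obtain Shibata's conjecture.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f$ be a surjective endomorphism of a normal projective variety $X$ over
$\QQ$. The Kawaguchi--Silverman conjecture (KSC) \cite{ks2} predicts that
heights along a Zariski dense orbit grow at the rate of the dynamical degree
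$\delta_f$. Two stronger conjectures assert that the points of slower growth,
taken all together, are not Zariski dense. They are Shibata's conjecture
\cite{shi} and the small arithmetic non-density conjecture (sAND) of
Matsuzawa, Meng, Shibata and Zhang \cite{mmsz}.

Matsuzawa \cite[Theorem 4.1]{mat} proved Shibata's conjecture when
$\Pic(X)_\Q=N^1(X)_\Q$ and finitely many semi-ample divisors generate the nef
cone. On such a variety a power of $\delta_f$ is an integer, so there is no
automorphism of positive entropy. The sAND conjecture is also known for
abelian varieties, surfaces and hyper-K\"ahler manifolds, by arguments special
to each class \cite{ks1,shi,ls,mz,mmsz}. KSC is known in further cases, such as
$\Q$-factorial klt varieties with an int-amplified endomorphism \cite{mzo} and
endomorphisms whose first dynamical degree exceeds the second \cite{sxy}.

In this paper we remove the assumption on $\Pic(X)$ and require finite
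generation only \emph{up to automorphisms}:
\begin{itemize}
\item[$(*)$] There are semi-ample divisors $A_1,\dots,A_r$ on $X$ such that every
non-negative real combination of semi-ample classes in $N^1(X)_\R$ has the form
$\gamma^*(\sum a_iA_i)$ with $a_i\ge0$ and $\gamma\in\Aut(X)$.
\end{itemize}
This is the structure that the Morrison--Kawamata cone conjecture predicts for
Calabi--Yau pairs \cite{tot}; compare the Morrison--Kawamata dream spaces of
\cite{cllz}. We assume nothing about $K_X$, and nothing beyond normality about
the singularities.

Our main result, Theorem \ref{main}, says that if $(*)$ holds and $\delta_f>1$, then
\[
h(f^n(x))\ \ge\ c\,\delta_f^{\,n}\,h(x)^{1-\dim X}\qquad(n\ge0)
\]
for all points $x$ of bounded degree outside finitely many fibers of a
non-constant morphism. The exponent $1-\dim X$ is optimal. It follows that sAND
and KSC hold for all endomorphisms of $X$. If $\|(f^n)^*\|=O(\delta_f^n)$, which
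is automatic under Matsuzawa's hypotheses, we also obtain Shibata's conjecture
and the exact zero locus of the ample canonical height.
Remark \ref{left} records what we do not prove.

Under $(*)$ a nef eigenclass $D$ of $f^*$ need not be effective, so it does not
define a fibration as in \cite{mat}. We instead move the ample classes
$D+\varepsilon H$ into a fixed polyhedral cone by automorphisms and let
$\varepsilon\to0$. Either this produces an equivariant contraction, or the
automorphisms lower the heights of the points of small canonical height.

The paper is organized as follows. In \S\ref{sec:conj} we state the conjectures.
In \S\ref{sec:pre} we prove three lemmas which do not use $(*)$.
In \S\ref{sec:main} we state and prove the main theorem.

Several ideas have earlier sources. Lemma \ref{hodge} adapts a Hodge index
argument of Dinh and Sibony \cite{ds}. Lemma \ref{inherit} is a geometric form of
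Looijenga's observation on faces of cones of polyhedral type \cite{loo}. The
compactness argument for the conjugates of $f$ is the classical one for
centralizers in cocompact lattices. Telescoping heights along a ray in the ample
cone appears, for K3 surfaces, in the work of Filip and Tosatti \cite{ft}.

\vspace{10pt}
{\bf Notation.}
\begin{itemize}
\item The ground field is $\QQ$. Endomorphisms are surjective, hence finite.
\item A \emph{contraction} is a morphism $\pi\colon X\to Y$ of normal projective
varieties with $\pi_*\mathcal O_X=\mathcal O_Y$.
\item We fix a norm on $N^1(X)_\R$ and write $L\le L'$ if $L'-L$ is nef.
The sets $\{L\mid 0\le L\le L'\}$ are bounded. For $H$ ample,
$\|L\|\asymp(L\cdot H^{\dim X-1})$ on the nef cone, and
$\|\psi^*\|\asymp\|\psi^*H\|$ uniformly in the endomorphism $\psi$.
In particular, a bound on $\psi^*H$ leaves only finitely many possibilities for
the linear map $\psi^*$.
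\item The \emph{degree} of a point is its degree over a fixed number field of
definition.
\item The letter $c$ denotes a positive constant which may change from line to line.
\end{itemize}

\section{Arithmetic degrees and three conjectures}\label{sec:conj}

Let $f$ be an endomorphism of a normal projective variety $X$. Its dynamical
degree $\delta_f$ is the spectral radius of $f^*$ on $N^1(X)_\R$
\cite[Lemma 3.1]{mat}. Fix a Weil height $h_H$ for an ample divisor $H$ and put
$h=\max\{1,h_H\}$. We use the same letter $h$ on every variety, and refer to
\cite{bg} for heights. The arithmetic degree
\[
\alpha_f(x)=\lim_{n\to\infty}h(f^n(x))^{1/n}
\]
exists and satisfies $1\le\alpha_f(x)\le\delta_f$ \cite{ks1}.

\begin{conj}[KSC \cite{ks2}]\label{ksc}
If the orbit of $x$ is Zariski dense, then $\alpha_f(x)=\delta_f$.
\end{conj}

\begin{conj}[sAND \cite{mmsz}]\label{sand}
For every $N$, the points $x$ of degree at most $N$ with $\alpha_f(x)<\delta_f$
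are not Zariski dense.
\end{conj}

Suppose $\delta_f>1$. Let $l_f$ be the least integer $l\ge0$ such that
$h(f^n(x))=O(n^l\delta_f^n)$ for each $x$. The ample canonical height is
\[
\underline h_f(x)=\liminf_{n\to\infty}\frac{h(f^n(x))}{n^{l_f}\delta_f^n}.
\]

\begin{conj}[Shibata \cite{shi}]\label{shibata}
For every number field of definition $K$, the zeros of $\underline h_f$ in $X(K)$
lie in a proper closed subset which $f$ maps into itself.
\end{conj}

\section{Preliminaries}\label{sec:pre}

In this section $X$ is a normal projective variety of dimension $d>0$, $H$ is an
ample divisor and $f$ is an endomorphism. We write $F=f^*$ and $\delta=\delta_f$.
Let $V_<\subset N^1(X)_\R$ be the largest $F$-stable subspace on which all
eigenvalues have modulus less than $\delta$.

\begin{lem}\label{descend}
Let $\pi\colon X\to Y$ be a contraction and $M$ the pull-back of an ample class.
Then $f$ descends to $Y$ if and only if $FM\le cM$ for some $c>0$.
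\end{lem}
\begin{proof}
Necessity is clear. If $FM\le cM$, then $\pi\circ f$ contracts every curve
contracted by $\pi$. Hence it factors through $\pi$ by the rigidity lemma.
\end{proof}

\begin{lem}\label{limitop}
Let $l+1$ be the largest size of a Jordan block of $F$ whose eigenvalue has
modulus $\delta$. The \emph{limit operator}
\[
P=\lim_{m\to\infty}\frac1m\sum_{n=1}^m\frac{F^n}{n^l\delta^n}
\]
exists and preserves the nef cone. Moreover $FP=PF=\delta P$ and $PH\ne0$.
\begin{enumerate}
\item If $l>0$, then $P^2=0$.
\item If $l=0$, then $P$ is a projection onto $\Ker(F-\delta)$, and every nef
class $M$ with $PM=0$ lies in $V_<$.
\end{enumerate}
\end{lem}
\begin{proof}
The Jordan form gives $\|F^n\|\asymp n^l\delta^n$ and
\[
F^n/(n^l\delta^n)=\sum_\zeta\zeta^nT_\zeta+o(1),
\]
where the sum is finite, $|\zeta|=1$ and $FT_\zeta=T_\zeta F=\zeta\delta T_\zeta$.
Thus $P=T_1$. It preserves the nef cone because $F$ does.
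Since $(F^nH\cdot H^{d-1})\asymp\|F^n\|$, we have $PH\neq0$.
On $\Ker(F-\delta)$, the operator $P$ is zero if $l>0$ and the identity if $l=0$.
Finally, if $l=0$ and $M\notin V_<$ is nef, then
$(F^nM\cdot H^{d-1})\asymp\|F^nM\|\ge c\delta^n$, so $PM\ne0$.
\end{proof}

The numerical dimension of a non-zero nef class $v$ is the largest $\nu$ with
$(v^\nu\cdot H^{d-\nu})>0$. We have $1\le\nu\le d$.

\begin{lem}\label{hodge}
Let $v\ne0$ be a nef class with $Fv=\delta v$. There is a linear form $\xi_v$
which is non-negative on the nef cone, vanishes at $v$, and is positive on every
non-zero nef class in $V_<$.
\end{lem}
\begin{proof}
Let $\nu$ be the numerical dimension of $v$. Note that whether a product of nef
classes and ample classes vanishes does not depend on the ample classes.

We claim that if $M\ne0$ is nef and $FM=\mu M$ with $\mu\ne\delta$, then $\nu<d$
and $(M\cdot v^\nu\cdot H^{d-\nu-1})>0$. Let $k\le d-1$ be maximal with
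$(M\cdot v^k\cdot H^{d-k-1})>0$, and suppose that $k<\nu$. If $k=d-1$, the
projection formula gives $\delta^d=\deg f=\mu\delta^{d-1}$, which is false.
So $m=d-k-1\ge1$. For ample classes $H_1,\dots,H_m$ put
\begin{gather*}
t=t(H_1,\dots,H_m)=\frac{(M\cdot v^k\cdot H_1\cdots H_m)}{(v^{k+1}\cdot H_1\cdots H_m)}>0,\\
q(a,b)=(a\cdot b\cdot v^k\cdot H_1\cdots H_{m-1}).
\end{gather*}
We have $q(H_m,H_m)>0$. By the Hodge index theorem, $q$ is negative semi-definite
on the orthogonal complement of $H_m$, which contains $u=M-tv$. The maximality of
$k$ gives $q(M,v)=0$, so $q(u,u)\ge0$. Therefore $u$ lies in the kernel of $q$,
and $t$ does not depend on $H_m$. By symmetry, $t$ is constant. But the
projection formula gives $t(FH,\dots,FH)=(\delta/\mu)\,t(H,\dots,H)$. This
contradiction proves the claim.

Put $\xi_v(M)=(M\cdot v^\nu\cdot H^{d-\nu-1})$ if $\nu<d$, and $\xi_v=0$ if $\nu=d$.
The nef classes in $V_<\cap\Ker\xi_v$ form a closed convex cone containing no
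line. It is $F$-stable by the projection formula. If it were non-zero, it would
contain an eigenvector of $F$ by the Perron--Frobenius theorem for cones
\cite{bir}. This contradicts the claim.
\end{proof}

\section{Height growth under condition $(*)$}\label{sec:main}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $X$ be a normal projective variety of dimension $d$ satisfying $(*)$, and let
$f$ be an endomorphism with $\delta_f>1$. There are an integer $m\ge1$, a
contraction $\pi\colon X\to Y$ with $\dim Y>0$, and an endomorphism $g$ of $Y$
with $\pi\circ f^m=g\circ\pi$, such that the following hold for every $N$.
\begin{enumerate}
\item The map $g$ has finitely many preperiodic points of degree at most $N$.
\item There is $c>0$ such that, if $x$ has degree at most $N$ and $\pi(x)$ is not
preperiodic, then
\[
h(f^n(x))\ge c\,\delta_f^{\,n}\,h(x)^{1-d}\qquad\text{for all }n\ge0 .
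\]
\end{enumerate}
If $\|(f^n)^*\|=O(\delta_f^n)$, then $l_f=0$ and we can arrange in addition that
\begin{enumerate}
\item[(3)] for $x\in X(\QQ)$, we have $\underline h_f(x)=0$ if and only if $\pi(x)$
is preperiodic.
\end{enumerate}
\end{thm}

\begin{cor}\label{maincor}
If $X$ satisfies $(*)$, then Conjectures \ref{ksc} and \ref{sand} hold for every
endomorphism of $X$. Conjecture \ref{shibata} holds whenever $l_f=0$.
\end{cor}

\begin{rmk}\label{examples}
Condition $(*)$ holds in the following cases.
\begin{enumerate}
\item The nef cone is generated by finitely many semi-ample divisors. Here a
power of $f^*$ fixes all extremal rays, so it is diagonalizable and
$\|(f^n)^*\|=O(\delta_f^n)$. Thus Theorem \ref{main} contains
\cite[Theorem 4.1]{mat}.
\item $X$ is an abelian variety \cite{ps}, or underlies a klt Calabi--Yau pair of
dimension two \cite{tot}. These references show that the effective nef cone is
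covered by the $\Aut(X)$-translates of a rational polyhedral subcone. On these
varieties effective nef divisors are semi-ample.
\item $X=X_1\times X_2$, where both factors satisfy $(*)$ and $\Pic^0(X_1)=0$.
\end{enumerate}
According to the preprint \cite{oai}, nef divisors on a klt Calabi--Yau pair are
numerically semi-ample. Granting this, the cone conjecture for such a pair implies
$(*)$, and hence sAND for all endomorphisms of the underlying variety. We do not
use \cite{oai} below.
\end{rmk}

\subsection{Construction of simple quotients}

Let $(*)_a$ be the weaker condition in which the expression in $(*)$ is required
only for ample classes. We always discard the numerically trivial $A_i$.

\begin{lem}\label{inherit}
If $X$ satisfies $(*)$ and $\pi\colon X\to Y$ is a contraction, then $Y$
satisfies $(*)_a$.
\end{lem}
\begin{proof}
For $I\subset\{1,\dots,r\}$ and $\gamma\in\Aut(X)$, call $(I,\gamma)$
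\emph{adapted} if $\pi$ contracts exactly the curves on which all $\gamma^*A_i$,
$i\in I$, have degree zero. For each $I$ occurring in an adapted pair, fix one
such pair $(I,\gamma_I)$. For $i\in I$, the morphism defined by a multiple of
$\gamma_I^*A_i$ factors through $\pi$. So $\gamma_I^*A_i\equiv\pi^*B_{I,i}$ for a
semi-ample $\Q$-divisor $B_{I,i}$ on $Y$.

Let $L$ be an ample class on $Y$, and write $\pi^*L=\gamma^*\sum_{i\in I}a_iA_i$
with all $a_i>0$. Then $(I,\gamma)$ is adapted. Hence $\gamma_I^{-1}\gamma$ and its
inverse preserve the curves contracted by $\pi$, and $\gamma_I^{-1}\gamma$ descends
to some $\beta\in\Aut(Y)$. We get $L=\beta^*\sum_{i\in I}a_iB_{I,i}$.
\end{proof}

\begin{defn}
A \emph{quotient} of $(X,f)$ is a contraction $\pi\colon X\to Y$ with $\dim Y>0$
along which some iterate $f^m$ descends to an endomorphism $g$. We put
$\delta(\pi)=\delta_g^{1/m}$. We call $f$ \emph{simple} if all its quotients are
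isomorphisms, and we call a quotient simple if $g$ is simple.
\end{defn}

A quotient of minimal Picard number is simple, so simple quotients exist. By
Lemma \ref{descend}, whether a contraction is a simple quotient depends only on
the linear map $f^*$.

In the rest of this subsection $X$ satisfies $(*)_a$, and we use the notation of
\S\ref{sec:pre}.

\begin{lem}\label{cusp}
Let $L_n$ be ample classes with $FL_n\le cL_n$ for a fixed $c$. Write
\[
L_n=\tau_n\gamma_n^*B_n,\qquad B_n=\sum_ia_{in}A_i,\qquad
a_{in}\ge0,\quad\max_ia_{in}=1 .
\]
Suppose that $a_{in}\to a_i$ for each $i$. Put $A=\sum_{a_i>0}A_i$ and
$f_n=\gamma_nf\gamma_n^{-1}$. Then there is $c'>0$ such that, along a subsequence,
$A\le c'B_n$ and $f_n^*A\le c'A$.
\end{lem}
\begin{proof}
There is $b>0$ with $A\le bB_n$ for large $n$. Since $f_n^*B_n\le cB_n$, we get
\[
0\le f_n^*A\le bcB_n .
\]
The integral classes $f_n^*A$ are therefore bounded, so they are constant along
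a subsequence. In the limit we find that this constant class is at most
$bc\sum a_iA_i\le bcA$.
\end{proof}

\begin{prop}\label{approx}
Let $v\ne0$ be nef with $Fv=\delta v$. Let $\xi$ be a linear form which is
non-negative on the nef cone and vanishes at $v$. Then there is a class $M\neq0$
with $\xi(M)=0$ which is a limit of nef classes, each pulled back from a simple
quotient.
\end{prop}
\begin{proof}
The classes $L_n=v+H/n$ satisfy $FL_n\le cL_n$. Pass to a subsequence and apply
Lemma \ref{cusp}. We have
\[
\tau_n^d\,(B_n^d)=(L_n^d)\ge n^{1-d}(v\cdot H^{d-1}),
\]
so $n\tau_n\to\infty$.

Let $\pi_A\colon X\to Y_A$ be the contraction defined by $A$. By Lemma
\ref{descend}, each $f_n$ descends to an endomorphism $\varphi_n$ of $Y_A$. The
linear maps $\varphi_n^*$ are bounded, so we may assume that they all coincide.
Then the $\varphi_n$ have a common simple quotient $p\colon Y_A\to Y'$, and each
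$p\circ\pi_A\circ\gamma_n$ is a simple quotient of $(X,f)$.

Let $M_n$ be the pull-back along this quotient of a fixed ample divisor on $Y'$.
Then $M_n\le c\gamma_n^*A\le cL_n/\tau_n$, and so
\[
0\le\xi(M_n)\le\frac{c\,\xi(H)}{n\tau_n}\longrightarrow0 .
\]
The $M_n$ are integral and non-zero, so their norms are bounded below. Any limit
point of $M_n/\|M_n\|$ has the required properties.
\end{proof}

\begin{cor}\label{enough}\
\begin{enumerate}
\item There is a simple quotient $\pi$ with $\delta(\pi)=\delta$.
\item If $l=0$, there are finitely many simple quotients $\pi_i$ with
$\delta(\pi_i)=\delta$, and nef classes $M_i$ pulled back along $\pi_i$, such that
$PH=\sum_iPM_i$.
\end{enumerate}
\end{cor}
\begin{proof}
The classes pulled back along a quotient with $\delta(\pi)<\delta$ lie in $V_<$.

(1) Apply Proposition \ref{approx} with $v=PH$ and $\xi=\xi_v$. If the assertion
failed, the resulting class $M$ would lie in $V_<$, contrary to Lemma \ref{hodge}.

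(2) Let $E=P(\Nef X)=\Nef X\cap\Ker(F-\delta)$. Let $E'\subset E$ be the convex
cone generated by the images under $P$ of the nef classes pulled back from simple
quotients. We claim that $E'$ is dense in $E$.

Suppose not. By Straszewicz's theorem, $E$ is the closed convex hull of its
exposed rays. So there are $v\in E\setminus\overline{E'}$ and a linear form
$\lambda\ge0$ on $E$ with $E\cap\Ker\lambda=\R_{\ge0}v$. Apply Proposition
\ref{approx} with $\xi=\xi_v+\lambda\circ P$. We obtain a nef class $M\ne0$ with
\[
PM\in\overline{E'},\qquad\lambda(PM)=0,\qquad\xi_v(M)=0 .
\]
The first two conditions force $PM=0$, so $M\in V_<$ by Lemma \ref{limitop}.
The third then contradicts Lemma \ref{hodge}.

Thus $E'$ contains the relative interior of $E$. Every $w\in E$ satisfies
$w\le cH$ for some $c$, and hence $w\le cPH$. So $PH$ is in the relative interior,
and $PH\in E'$. Now discard the summands with $PM_i=0$.
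\end{proof}

\subsection{Canonical heights of simple endomorphisms}

\begin{prop}\label{simple}
Let $Y$ be a normal projective variety of dimension $e$ satisfying $(*)_a$, and
let $g$ be a simple endomorphism with $\delta=\delta_g>1$. Fix $N$. Then $g$ has
finitely many preperiodic points of degree at most $N$. There is $c>0$ such that
every other point $y$ of degree at most $N$ satisfies
\[
h(g^n(y))\ge c\,\delta^n\,h(y)^{1-e}\qquad\text{for all }n\ge0 .
\]
\end{prop}
\begin{proof}
Since $h\circ g\le ch$, we may replace $g$ by an iterate.

\medskip
{\bf Step 1.}\quad {\it We may assume one of the following:
\begin{itemize}
\item[(a)] $\Pic^0(Y)=0$;
\item[(b)] $Y$ is an abelian variety and $g$ is a homomorphism.
\end{itemize}}

Suppose that the Albanese variety $\Pic^0(Y)^\vee$ is non-zero. It is generated by
the image of $Y$, and $g$ induces an endomorphism of it. Take a simple quotient
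$B$ of that endomorphism. As a contraction of an abelian variety, $B$ is an
abelian variety. After passing to an iterate, we have a simple endomorphism $\psi$
of $B$ and a non-constant equivariant morphism $Y\to B$. Its Stein factorization
is a quotient of $(Y,g)$, so $Y\to B$ is finite.

Let $Z\subset B$ be the image, and let $\psi_0$ be the linear part of $\psi$. The
only abelian subvarieties stable under $\psi_0$ are $0$ and $B$. The identity
component of the stabilizer of $Z$ is one of them. If it were $0$, then $Z$ would
be of general type \cite[Theorem 10.9]{ueno}. Then $\psi|_Z$ would have finite
order, contradicting $\delta>1$. So $Z=B$ and $\delta_\psi=\delta$.

In particular $\psi_0\ne\id$. Hence $(\psi_0-\id)(B)=B$ and $\psi$ has a fixed
point, which we take as the origin. The variety $B$ satisfies $(*)$ by \cite{ps}.
Since $Y\to B$ is finite and surjective, the proposition for $(B,\psi)$ implies it
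for $(Y,g)$.

In case (b), translations act trivially on $N^1(Y)$, so we take all automorphisms
below to be homomorphisms.

\medskip
{\bf Step 2.}\quad {\it A bounded sequence of polarizations.}

Let $H$ be very ample and let $P$ be the limit operator of $g$. Put $D=PH$, and let
$\nu$ be its numerical dimension. For $j\ge0$ put
\[
\theta=2^{-\nu/e},\qquad\kappa=\frac{e-\nu}{\nu}\le e-1,\qquad
L_j=\theta^{-\kappa j}D+\theta^jH .
\]
Then $g^*L_j\le cL_j$, and $(L_j^e)=2^{j(e-\nu)}((D+2^{-j}H)^e)\asymp1$.

Write $L_j=\tau_j\gamma_j^*B_j$ as in Lemma \ref{cusp}. For any subsequence along
which the coefficients converge, Lemmas \ref{cusp} and \ref{descend} show that
$\gamma_j^*A$ defines a quotient of $(Y,g)$ for some $j$. Since $g$ is simple, $A$
is ample. Hence all limit points of the $B_j$ are ample, and $\tau_j\asymp1$.
After absorbing $\tau_j$ into $B_j$ and adjusting the term $j=0$, we have
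\[
L_j=\gamma_j^*B_j,\qquad\gamma_0=\id,
\]
with all $B_j$ in a compact subset of the ample cone. In particular
\begin{equation}\label{compare}
c^{-1}L_j\le\gamma_j^*H\le cL_j .
\end{equation}

Define
\begin{align*}
g_j&=\gamma_jg\gamma_j^{-1},&\beta_j&=\gamma_{j+1}\gamma_j^{-1},\\
D_j&=\theta^{-\kappa j}(\gamma_j^{-1})^*D,&H_j&=\theta^j(\gamma_j^{-1})^*H .
\end{align*}
The nef classes $D_j$ and $H_j$ are bounded, because their sum is $B_j$. We have
\[
g_j^*B_j\le cB_j,\qquad\beta_j^*H_{j+1}=\theta H_j,\qquad
\beta_j^*B_{j+1}=\theta^{-\kappa}D_j+\theta H_j\le2B_j .
\]
So there are only finitely many linear maps among the $g_j^*$ and $\beta_j^*$.
Hence there are only finitely many among the limit operators $P_j$ of the $g_j$.

If $l>0$, then $PD=0$ and $P_jB_j=2^{-j}D_j\to0$. This is impossible, since
$P_jB_j\ge c^{-1}P_jH$ and the $P_jH$ are finitely many non-zero nef classes.
Therefore $l=0$ and $P_jB_j=(1+2^{-j})D_j$, which gives
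\begin{equation}\label{interior}
c^{-1}P_jH\le D_j\le cP_jH .
\end{equation}

If $\nu=e$, then $L_j=D+2^{-j}H$. By \eqref{compare} the ample classes
$\gamma_j^*H$ are then finite in number, and $D$ is ample.

\medskip
{\bf Step 3.}\quad {\it If $\nu<e$, there are only finitely many morphisms among
the $g_j$ and $\beta_j$.}

By Step 2, their graphs have finitely many Hilbert polynomials. So these
morphisms lie in an open subscheme of finite type of $\Hom(Y,Y)$. In case (b) we
are done, because homomorphisms do not move in families.

In case (a) it suffices to show that $g$ is an isolated point of $\Hom(Y,Y)$.
Indeed, its conjugates are then isolated as well. Also $\sigma\circ g=g$ for all
$\sigma\in\Aut^0(Y)$, so $\Aut^0(Y)$ is trivial and the $\beta_j$ are isolated.

Suppose that $g$ belongs to a non-constant family $\Phi\colon Y\times T\to Y$ over
a smooth connected curve $T$. Let $\overline T$ be the smooth completion and put
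$s=\#(\overline T\setminus T)$. Let $\rho\colon Y'\to Y$ be a functorial projective
resolution, so that all automorphisms of $Y$ lift to $Y'$ \cite[Chapter 3]{kol}.
Choose a birational morphism $\mu\colon W\to Y'\times\overline T$ from a smooth
projective variety, isomorphic over $Y'\times T$, such that $\Phi$ induces a
morphism $\Psi\colon W\to Y$. For general $z\in Y'$, the curve
$\{z\}\times\overline T$ avoids the image of the exceptional locus. Its
push-forward by $\Psi$ is a non-zero effective $1$-cycle $C$ on $Y$. We claim that
\begin{equation}\label{degC}
n_j:=(\gamma_j^*H\cdot C)\ \text{ is bounded independently of }j .
\end{equation}

Let $\Theta\in|\gamma_j^*H|$ be general and put $S=\mu_*\Psi^*\Theta$. No component
of $\Psi^*\Theta$ lies over $\overline T\setminus T$. Hence
\[
\Psi^*\Theta=\mu^*S-\sum_E\ord_E(S)\,E ,
\]
where $E$ runs over the $\mu$-exceptional prime divisors. Since $\Pic^0(Y)=0$, the
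line bundles $\Phi_t^*\mathcal O(\Theta)$, $t\in T$, are all isomorphic. The seesaw
principle gives
\[
S\equiv p^*G_j+n_jR,\qquad G_j=\rho^*g^*\gamma_j^*H ,
\]
where $p$ is the projection to $Y'$ and $R$ is the class of a fiber over
$\overline T$. The coefficient of $R$ is found by intersecting with
$\{z\}\times\overline T$.

For $t\in\overline T\setminus T$, the restriction of $S$ to $Y'\times\{t\}$ is an
effective divisor in the class $G_j$. By \eqref{compare},
$G_j\le c\,\tilde\gamma_j^*\rho^*H$, where $\tilde\gamma_j\in\Aut(Y')$ lifts
$\gamma_j$. Fix a very ample divisor $H'$ on $Y'$. As $\tilde\gamma_j^*H'$ is very
ample, the multiplicity of this restriction at any point is at most
\[
\bigl(G_j\cdot(\tilde\gamma_j^*H')^{e-1}\bigr)\le c\,(\rho^*H\cdot H'^{\,e-1}).
\]
The same bound holds for the multiplicity of $S$ at that point. By Izumi's
inequality \cite{izumi}, if $w$ is a point of the center of $E$, then
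$\ord_E(S)\le c_E\mult_w(S)$ with $c_E$ independent of $S$. Therefore
$\ord_E(S)\le c_0$ for all $E$, with $c_0$ independent of $j$.

Every $E$ lies over $\overline T\setminus T$. It follows that
\[
\Psi^*\Theta\equiv\mu^*\bigl(p^*G_j+(n_j-c_0s)R\bigr)+(\text{an effective divisor}).
\]
The class $G_j$ is big, so the right-hand side is big if $n_j>c_0s$. The left-hand
side is not big, because $\dim W>\dim Y$. This proves \eqref{degC}.

By \eqref{compare} and \eqref{degC}, the numbers $(L_j\cdot C)$ are bounded. As
$\kappa>0$, this forces $(D\cdot C)=0$. But then
\[
1\le n_j\le c\,(L_j\cdot C)=c\,\theta^j(H\cdot C)\longrightarrow0,
\]
a contradiction.

\medskip
{\bf Step 4.}\quad {\it Canonical heights.}

We can choose heights $h_L$ depending linearly on $L\in N^1(Y)_\R$ such that
\begin{equation}\label{funct}
|h_L|\le c\|L\|h,\qquad|h_L\circ\psi-h_{\psi^*L}|\le c_\psi\|L\|
\end{equation}
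for every endomorphism $\psi$ in case (a), and for every surjective homomorphism
$\psi$ in case (b). In case (a) this holds because $\Pic(Y)_\Q=N^1(Y)_\Q$. In case
(b) we use quadratic N\'eron--Tate heights. For $L$ in a compact subset of the
ample cone we have $h_L\ge c^{-1}h-c$ uniformly, as one sees by covering the
subset by finitely many simplices with ample vertices.

For $v\in\Ker(g_j^*-\delta)$, Tate's limit \cite{cs}
\[
\hat h_{j,v}=\lim_{n\to\infty}\delta^{-n}h_v\circ g_j^n
\]
exists and is linear in $v$. It satisfies $\hat h_{j,v}\circ g_j=\delta\hat h_{j,v}$
and $|\hat h_{j,v}-h_v|\le c_{g_j}\|v\|/(\delta-1)$.

If $v$ is nef, then $\hat h_{j,v}\ge0$. Indeed, since $l=0$, iterating
\eqref{funct} gives $h_H(g_j^n(y))=O(\delta^n)$ for each $y$, while $h_{v+\eta H}$
is bounded below for each $\eta>0$.

Put $\hat h=\hat h_{0,D}$. By \eqref{funct},
\begin{equation}\label{conjugate}
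\hat h_{j,D_j}(\gamma_j(y))=\theta^{-\kappa j}\hat h(y).
\end{equation}
We will prove the following for points $y$ of degree at most $N$:
\begin{equation}\label{goal}
\begin{gathered}
\text{only finitely many $y$ have $\hat h(y)=0$,}\\
\text{and all the others have $\hat h(y)\ge c\,h(y)^{-\kappa}$.}
\end{gathered}
\end{equation}
This implies the proposition. The finite set in \eqref{goal} is stable under $g$
and contains all preperiodic points of degree at most $N$, so it consists exactly
of these points. For the other points, use $\kappa\le e-1$ and
$h(g^n(y))\ge c\,\hat h(g^n(y))=c\,\delta^n\hat h(y)$.

\medskip
{\bf Step 5.}\quad {\it Proof of \eqref{goal}.}

If $\nu=e$, then $\hat h$ is a Weil height for the ample class $D$, and
\eqref{goal} follows from Northcott's theorem. So assume $\nu<e$, and put
$y_j=\gamma_j(y)$. By Step 3, all the $\gamma_j=\beta_{j-1}\cdots\beta_0$ are defined
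over one number field. Thus the $y_j$ have degree bounded in terms of $N$.

Step 3 also shows that the following errors are bounded independently of $j$ and
$y$. From \eqref{funct} and \eqref{conjugate} we get
\[
h_{H_{j+1}}(y_{j+1})=\theta\,h_{H_j}(y_j)+O(1),\qquad
h_{D_j}(y_j)=\theta^{-\kappa j}\hat h(y)+O(1).
\]
As $\theta<1$, the first relation gives $h_{H_j}(y_j)=\theta^jh_H(y)+O(1)$. The
classes $B_j=D_j+H_j$ stay in a compact subset of the ample cone, so
\begin{equation}\label{key}
h(y_j)\le c\bigl(\theta^{-\kappa j}\hat h(y)+\theta^jh(y)+1\bigr).
\end{equation}
By Northcott's theorem, there is a finite set $\Sigma$ such that $y_j\in\Sigma$
whenever $\theta^{-\kappa j}\hat h(y)\le1$ and $\theta^jh(y)\le1$.

For large $j$, the automorphism $\gamma_j$ maps any given finite set of zeros of
$\hat h$ of degree at most $N$ into $\Sigma$. So there are at most $\#\Sigma$ such
zeros.

Now let $\hat h(y)>0$, and let $j\ge0$ be minimal with $\theta^jh(y)\le1$. Then
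$\theta^j\ge(2h(y))^{-1}$. It suffices to bound $\theta^{-\kappa j}\hat h(y)$ below
by a positive constant, and we may assume that it is at most $1$. Then
$y_j\in\Sigma$. By \eqref{interior}, \eqref{conjugate} and the non-negativity
proved in Step 4,
\[
c^{-1}\,\hat h_{j,P_jH}(y_j)\le\theta^{-\kappa j}\hat h(y)\le c\,\hat h_{j,P_jH}(y_j).
\]
The right-hand inequality shows that $\hat h_{j,P_jH}(y_j)>0$. This number depends
only on the pair $(g_j,y_j)$, which ranges over a finite set. The left-hand
inequality now gives the required bound.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
We use the notation of \S\ref{sec:pre}. The condition $\|F^n\|=O(\delta^n)$ means
that $l=0$. If $l=0$, let $\pi_i\colon X\to Y_i$ be the quotients of Corollary
\ref{enough}(2). Otherwise take the single quotient of Corollary \ref{enough}(1).
Choose $m$ such that $f^m$ descends to an endomorphism $g_i$ of each $Y_i$. By
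Lemma \ref{inherit}, Proposition \ref{simple} applies to every $(Y_i,g_i)$.

Let $\pi\colon X\to Y$ be the Stein factorization of
\[
X\longrightarrow\prod_i\prod_{r=0}^{m-1}Y_i,\qquad
x\longmapsto\bigl(\pi_i(f^r(x))\bigr)_{i,r}.
\]
Then $f^m$ descends to an endomorphism $g$ of $Y$. Since $Y$ is finite over the
product, a point of $Y$ is preperiodic exactly when all its coordinates are. This
proves (1).

Suppose that $x$ has degree at most $N$ and that some $y=\pi_i(f^r(x))$ is not
preperiodic. Then $h(y)\le ch(x)$, and
\[
h(f^{mn}(x))\ge c\,h(g_i^n(y))\ge c\,\delta^{mn}h(y)^{1-\dim Y_i}
\ge c\,\delta^{mn}h(x)^{1-d}.
\]
Together with $h\circ f\le ch$, this proves (2).

Now assume $l=0$. Choose heights for divisors representing a basis of
$N^1(X)_\R$ that contains $H$, and extend linearly. A numerically trivial divisor
has a multiple pulled back from $\Pic^0$ of the Albanese variety, so its height
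is $O(\sqrt h)$ \cite[\S9.3]{bg}. Hence $|h_L\circ f-h_{FL}|\le c\|L\|\sqrt h$, and
\[
h(f^n(x))\le c\,\delta^nh(x)+c\sum_{k=0}^{n-1}\delta^{n-1-k}\sqrt{h(f^k(x))}.
\]
Since $\alpha_f(x)\le\delta<\delta^2$, the right-hand side is $O(\delta^n)$. So
$l_f=0$. By (2), we have $\underline h_f(x)>0$ when $\pi(x)$ is not preperiodic.

Conversely, let $\pi(x)$ be preperiodic. Represent each class $M_i$ of Corollary
\ref{enough}(2) by an $\R$-divisor pulled back from $Y_i$, and put $M=\sum M_i$.
Then a Weil height of the divisor $M$ is bounded on the orbit of $x$. Since
$P(M-H)=0$, there is $b\ge1$ such that
\[
\frac12H+\frac1b\sum_{n=1}^b\delta^{-n}(f^n)^*(M-H)
\]
is ample. Its height is bounded below. Evaluating at $f^k(x)$ and writing
$u_k=\delta^{-k}h(f^k(x))$, we get
\[
\frac1b\sum_{n=1}^bu_{k+n}\le\frac12u_k+c\,\delta^{-k}.
\]
So for every $k$ there is $k'>k$ with $u_{k'}\le u_k/2+c\delta^{-k}$. Iterating, we
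obtain $\underline h_f(x)=\liminf u_k=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
If $\delta_f=1$, then $\alpha_f(x)=1$ for all $x$. Let $\delta_f>1$. By Theorem
\ref{main}, the points of degree at most $N$ with
$\liminf_n\delta_f^{-n}h(f^n(x))=0$ lie in finitely many fibers of $\pi$. This gives
Conjecture \ref{sand}. Conjecture \ref{ksc} follows, because the points of an orbit
have bounded degree and the same arithmetic degree.

If $l_f=0$, it also shows that the zeros of $\underline h_f$ in $X(K)$ are not
Zariski dense. This set is mapped into itself by $f$, and so is its closure.
\end{proof}

\subsection{An example}

We show that the exponent $1-d$ in Theorem \ref{main} cannot be increased for any
$d\ge2$. Let $E$ be an elliptic curve and $p\in E(\QQ)$ a point of infinite order.
Let $Q$ be the companion matrix of a Pisot number $\rho$ of degree $d$, and let $f$
be the endomorphism of $E^d$ defined by $Q$. Then
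$\|(f^n)^*\|\asymp\|Q^n\|^2\asymp\rho^{2n}$.

Let $\lambda\neq0$ be a linear form on $\R^d$ with $\lambda\circ Q=\rho\lambda$. It
vanishes at no non-zero $u\in\Z^d$, because the characteristic polynomial of $Q$ is
irreducible. For $x_u=(u_1p,\dots,u_dp)$, the N\'eron--Tate height gives
\[
h(x_u)\asymp\|u\|^2,\qquad\underline h_f(x_u)\asymp\lambda(u)^2 .
\]
By Dirichlet's theorem, $|\lambda(u)|\le c\|u\|^{1-d}$ for infinitely many $u$. The
corresponding points are defined over one number field and satisfy
\[
0<\underline h_f(x_u)\le c\,h(x_u)^{1-d}.
\]

\begin{rmk}\label{left}
Our results fall short of the full conjectures in two ways.
\begin{enumerate}
\item We do not prove KSC for arbitrary projective varieties. Condition $(*)$
supplies both the quotients of Corollary \ref{enough} and the automorphisms in
\eqref{key}, and we have no substitute for them in general.
\item Suppose that $X$ satisfies $(*)$ and $l_f>0$. We obtain sAND and the lower
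bound of Theorem \ref{main}(2), but not the additional factor $n^{l_f}$ that
Conjecture \ref{shibata} predicts.
\end{enumerate}
\end{rmk}

\end{document}
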